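\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Laver}{\mathbb{L}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\med}{\operatorname{med}}
\newcommand{\tE}{\widetilde{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{introremark}[introtheorem]{Remark}

\begin{document}

\begin{abstract}
  We show that a finite-index Borel extension of a treeable Borel
  equivalence relation need not be treeable, but is always Borel
  bireducible with a treeable one. The counterexample refutes a conjecture
  of Schneider, and the positive result extends the
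  Chen--Tserunyan--Tucker-Drob theorem beyond countable equivalence
  relations.
\end{abstract}

\title[The finite-index problem for treeability]
  {The finite-index problem for arbitrary treeable Borel equivalence
  relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A \emph{treeing} of a Borel equivalence relation $E$ on a standard Borel
space $X$ is an acyclic Borel graph on $X$ whose connected components are
the $E$-classes, and $E$ is \emph{treeable} if it has a treeing. The classes
are not assumed to be countable. A \emph{reduction} of $E$ to an equivalence
relation $E'$ is a function $\pi$ such that $x \mathrel{E} y \iff \pi(x)
\mathrel{E'} \pi(y)$, and $E$ is \emph{essentially treeable} if it has a Borel
reduction to a treeable Borel equivalence relation. A subequivalence relation
$F$ of $E$ has \emph{finite index} if each $E$-class contains only finitely
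many $F$-classes, and \emph{index $k$} if each contains exactly $k$.

Jackson, Kechris, and Louveau \cite[\S6]{JKL} asked whether treeability
passes to finite-index extensions among countable Borel equivalence
relations. Chen, Tserunyan, and Tucker-Drob \cite[Theorem 7.1]{CTT} recently
proved that it does. Here we settle the corresponding problem for arbitrary
Borel equivalence relations. The answer is negative for treeability and
positive for essential treeability.

A \emph{selector} for $E$ is a function that is constant on each $E$-class
and takes its value in that class. We say that $E$ is \emph{hyperselective}
if it is the union of an increasing sequence of equivalence relations with
Borel selectors. Such relations are treeable (see Proposition
\ref{example:treeable}). We write $E \times I(\Cantor)$ for the equivalence
relation on $X \times \Cantor$ that relates two pairs when their first
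coordinates are $E$-related. It is Borel bireducible with $E$. Schneider
showed that finite-index Borel extensions of $\mathbb{E}_1$, the relation of
eventual equality on $(\Cantor)^\N$, are hyperselective \cite[Theorem
3.9]{Schneider}. He conjectured that $E$ is hyperselective whenever $E \times
I(\Cantor)$ is \cite[Conjecture 3.12]{Schneider}. The following example
refutes both this conjecture and the literal generalization of the theorem
of \cite{CTT}:

\begin{introtheorem} \label{intro:example}
  There is a Borel equivalence relation $E$ on a Polish space with the
  following properties:
  \begin{enumerate}
    \item For all $k \ge 2$, there is a hyperselective, and therefore
      treeable, Borel subequivalence relation of $E$ of index $k$.
    \item The relation $E \times I(\Cantor)$ is hyperselective.
    \item The relation $E$ is not treeable, and therefore not
      hyperselective.
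  \end{enumerate}
\end{introtheorem}

On the other hand, enlarging the classes always restores treeability:

\begin{introtheorem} \label{intro:stable}
  Suppose that $E$ is a Borel equivalence relation on a standard Borel
  space with a treeable Borel subequivalence relation of finite index. Then
  $E \times I(\Cantor)$ is treeable.
\end{introtheorem}

\begin{introtheorem} \label{intro:essential}
  Suppose that $E$ is a Borel equivalence relation on a standard Borel
  space with an essentially treeable Borel subequivalence relation of
  finite index. Then $E$ is essentially treeable.
\end{introtheorem}

\begin{introremark}
  No uniform bound on the index is assumed. Our proofs do not use the
  theorem of \cite{CTT}, which they recover (see Remark
  \ref{treeings:countable}).
\end{introremark}

Our arguments have parallels in the analysis of finite index by de Rancourt and Miller
\cite{dRM}. They pass to the space of tuples of representatives of the
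$F$-classes within an $E$-class, and they use finite cores of families of
finite sets, going back to \cite{CCCM}, to make Borel choices up to finite
error. They show that the basic obstructions to choosing a single $F$-class
are the relations $\mathbb{F}_p$, for $p$ prime. Here $\mathbb{F}_k$ relates
eventually equal binary sequences whose partial sums eventually agree modulo
$k$. For Theorem \ref{intro:stable}, we avoid this choice by using finite
cores of median-closed sets to build a treeing on the space of sets of
representatives, which we show to be Borel using \cite[Theorem 2.6]{dRM}. In
Theorem \ref{intro:example}, the subrelations can be viewed as pullbacks of
the relations $\mathbb{F}_k$ to a space in
which a treeing has too few points available to avoid the choice.

In \S\ref{cores}, we obtain Borel selections from finite cores and use them
to tree median-closed sets. The color-by-color construction is adapted from
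that of Chen, Poulin, Tao, and Tserunyan \cite{CPTT} for countable median
graphs with finite hyperplanes.

In \S\ref{treeings}, we exhaust the space of sets of representatives by
pieces to which this construction applies, and prove Theorems
\ref{intro:stable} and \ref{intro:essential}.

In \S\ref{forcing}, we combine Steel's forcing with tagged trees \cite{Steel}
and Laver forcing along an ultrafilter \cite{Louveau, JudahShelah}. The main
point is that the resulting generic sequences retain the Ramsey-theoretic
homogeneity behind the infinite Borel chromatic number of the shift graph
\cite{KST}. For a recent use of infinite-dimensional Ramsey theory in a
related problem, see \cite{BILV}.

In \S\ref{example}, we prove Theorem \ref{intro:example}.

\section{Finite cores} \label{cores}

We identify a graph with its set of unordered edges, and fix a Borel linear
order on each standard Borel space that we consider. We use without comment
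that quantification over the finite sections of a Borel set preserves
Borelness, which follows from the Lusin--Novikov theorem (see \cite[Theorem
18.10]{Kechris}).

An equivalence relation is \emph{smooth} if it is Borel reducible to equality
on $\Cantor$. Hjorth \cite{Hjorth} proved that every smooth treeable Borel
equivalence relation admits a Borel set meeting each class in exactly one
point. We use this in the following form:

\begin{proposition}[Hjorth] \label{cores:Hjorth}
  Suppose that $W$ and $X$ are standard Borel spaces, $F$ is a treeable
  Borel equivalence relation on $X$, and $P \subseteq W \times X$ is a Borel
  set, each of whose vertical sections is empty or an $F$-class. Then the
  projection of $P$ to $W$ is Borel, and is the domain of a Borel function
  whose graph is contained in $P$.
\end{proposition}

\begin{proof}
  The relation on $P$ of having the same first coordinate is smooth and
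  treeable. Hjorth's theorem therefore gives a Borel subset of $P$ meeting
  each non-empty vertical section once. Its projection is Borel, being an
  injective Borel image (see \cite[Theorem 15.1]{Kechris}).
\end{proof}

Until the end of the proof of Theorem \ref{intro:stable}, fix a Borel
equivalence relation $E$ on a standard Borel space $X$, a Borel
subequivalence relation $F$ of finite index, and a treeing $T$ of $F$. For
each $E$-class $C$, let $Y_C$ be the family of subsets of $C$ containing
exactly one point of each $F$-class in $C$. Let $Y$ be the union of the
families $Y_C$, and let $\tE$ be the equivalence relation on $Y$ whose classes
they are.

\begin{proposition} \label{cores:representatives}
  The set $Y$ is Borel in the space of finite subsets of $X$, and there is a
  Borel function $\tau \colon X \to Y$ such that $x \in \tau(x)$ for all $x \in
  X$.
\end{proposition}

\begin{proof}
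  A special case of \cite[Theorem 2.6]{dRM} says that if each class of a
  smooth Borel equivalence relation is a countable union of classes of a
  Borel subequivalence relation, then the space is covered by countably many
  Borel sets, each meeting every class of the former in either the empty set
  or a single class of the latter. Apply this to the space $E \subseteq X
  \times X$, the relation of having the same first coordinate, and its
  subrelation where the second coordinates are also $F$-related. Proposition
  \ref{cores:Hjorth} then gives Borel functions $\phi_n \colon X \to X$ such
  that $[x]_E = \bigcup_{n \in \N} [\phi_n(x)]_F$ for all $x \in X$. We can
  assume that $\phi_0$ is the identity.

  A non-empty finite set $y$ of pairwise $(E \setminus F)$-related points is in
  $Y$ if and only if it meets $[\phi_n(\min y)]_F$ for all $n \in \N$, so $Y$
  is Borel. Let $\tau(x)$ consist of those $\phi_n(x)$ that are not
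  $F$-related to $\phi_m(x)$ for any $m < n$.
\end{proof}

For each edge $e \in T$, set $\beta(e) = \tau(\min e)$. Given $y \mathrel{\tE}
z$, let $[y, z]$ be the finite set of edges on the $T$-paths joining the
points of $y$ to the $F$-related points of $z$. Then $[y, z]$ is empty only
when $y = z$, and
\[
  [w, z] = [w, y] \mathbin{\triangle} [y, z]
\]
for all $w, y, z \in Y_C$. In particular, $z$ is determined by $w$ and $[w,
z]$. Each edge $e$ of $T$ within $C$ divides $Y_C$ into two \emph{sides}, with
$y$ and $z$ on opposite sides if and only if $e \in [y, z]$. Two such edges
\emph{cross} on a set $U \subseteq Y_C$ if $U$ meets all four intersections of
a side of one with a side of the other.

The \emph{median} $\med(u, v, w)$ of $u, v, w \in Y_C$ is obtained by taking
the usual median in each of the trees making up $C$. It lies on the side of
each edge that contains at least two of $u$, $v$, and $w$, so
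\[
  [u, \med(u, v, w)] = [u, v] \cap [u, w].
\]
A subset of $Y_C$ is \emph{median-closed} if it is closed under this
operation. The \emph{core} of a set $U \subseteq Y_C$ at a point $w \in Y_C$ is
the set of $u \in U$ for which there is no $v \in U$ with $[w, v] \subsetneq
[w, u]$.

\begin{proposition} \label{cores:finite}
  Suppose that $U \subseteq Y_C$ is non-empty and median-closed, and $w \in
  Y_C$. Then the core of $U$ at $w$ is finite and non-empty.
\end{proposition}

\begin{proof}
  It is non-empty because the sets $[w, u]$ are finite. Fix $u \in U$, and
  suppose that $v$ and $v'$ are in the core and $[w, v] \cap [w, u] = [w, v']
  \cap [w, u]$. Then $[w, \med(u, v, v')] = [w, v] \cap [w, v']$, so minimality
  gives $[w, v] = [w, v']$, thus $v = v'$. The core therefore has at most
  $2^{|[w, u]|}$ elements.
\end{proof}

We say that a Borel equivalence relation $R \subseteq \tE$ on a Borel subset
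of $Y$ is \emph{median} if its classes are median-closed.

\begin{proposition} \label{cores:selection}
  Suppose that $R$ is median. Then there is a Borel function $s$, defined on
  the pairs $(w, y) \in \tE$ with $y$ in the domain of $R$, such that $s(w, y)
  \in [y]_R$ and $s(w, y)$ depends only on $w$ and $[y]_R$.
\end{proposition}

\begin{proof}
  Membership of $u$ in the core of $[y]_R$ at $w$ is a Borel condition on $(w,
  y, u)$, since only finitely many $v$ satisfy $[w, v] \subseteq [w, u]$. By
  Proposition \ref{cores:finite}, we can let $s(w, y)$ be the least element of
  this core.
\end{proof}

A function $c$ on $T$ is a \emph{coloring for $R$} if no two edges with the
same value under $c$ cross on an $R$-class. When $c$ takes values in $\N$, let
$R^m$ be the equivalence relation consisting of the pairs $(y, z) \in R$ such
that $c(e) < m$ for all $e \in [y, z]$.

\begin{proposition} \label{cores:treeing}
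  Suppose that $R$ is median and $c \colon T \to \N$ is a Borel coloring for
  $R$. Then $R$ has a treeing in which every $R^m$-class is connected, for all
  $m \in \N$.
\end{proposition}

\begin{proof}
  The relations $R^m$ are median and increase from equality to $R$. It is
  therefore enough to find, for each $m \in \N$, a Borel graph contained in
  $R^{m+1}$ whose edges join the $R^m$-classes within each $R^{m+1}$-class
  into a tree, with no loops or multiple edges.

  Suppose that $U$ is an $R^{m+1}$-class. Given $R^m$-classes $A, B \subseteq
  U$, let $[A, B]$ be the set of edges of color $m$ in $[y, z]$, where $y \in
  A$ and $z \in B$. This does not depend on $y$ and $z$, and is empty only
  when $A = B$. Call distinct classes $A$ and $B$ \emph{adjacent} if $[A, D]
  \cap [A, B]$ is either empty or $[A, B]$ for every $R^m$-class $D \subseteq
  U$. This relation is symmetric. It is also Borel in $y$ and $z$, since
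  replacing $w \in D$ with $\med(y, z, w)$ shows that we need only consider
  classes of points $w$ for which $[y, w] \subseteq [y, z]$.

  \begin{lemma}
    Adjacency is a tree on the set of $R^m$-classes in $U$.
  \end{lemma}

  \begin{proof}
    If $A$ and $B$ are distinct and not adjacent, then taking a median gives
    a class $D$ for which $[A, D]$ and $[D, B]$ are proper subsets of $[A,
    B]$. Connectedness follows by induction on $|[A, B]|$.

    Suppose now that $(A, B)$ and $(A', B')$ are adjacent pairs and $e \in [A,
    B] \cap [A', B']$. We can assume that $A$ and $A'$ are on the same side of
    $e$. As $e \notin [A, A']$, adjacency implies that $[A, A']$ is disjoint
    from both $[A, B]$ and $[A', B']$. Any edge in $[A, A']$ would therefore
    separate $A \cup B$ from $A' \cup B'$, and so would cross $e$ on $U$. As
    both have color $m$, it follows that $A = A'$, and similarly $B = B'$.
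    Thus the sets $[A, B]$ associated with different adjacent pairs are
    disjoint. Since their symmetric difference around a cycle would be empty,
    there are no cycles.
  \end{proof}

  Apply Proposition \ref{cores:selection} to $R^m$ to obtain $s$. For each
  adjacent pair $A$ and $B$, let $e$ be the least element of $[A, B]$, and join
  $s(\beta(e), y)$ to $s(\beta(e), z)$, where $y \in A$ and $z \in B$. Two
  points are joined exactly when their classes are adjacent and both are fixed
  by the corresponding map $s(\beta(e), \cdot)$, so this graph is Borel.
\end{proof}

\section{Treeings} \label{treeings}

Edges from different $F$-classes in $C$ always cross on $Y_C$, so a Borel
$\N$-valued coloring for $\tE$ would single out the $F$-class containing the
edges of least color. The relations $\mathbb{F}_p$ show that this is
impossible in general. Such colorings do exist, however, along an exhaustion:

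\begin{proposition} \label{treeings:exhaustion}
  There are increasing sequences of Borel sets $T_n \subseteq T$ and $Y_n
  \subseteq Y$, with unions $T$ and $Y$, such that each of the relations
  \[
    R_n = \{ (y, z) \in \tE \cap (Y_n \times Y_n) \mid [y, z] \subseteq T_n \}
  \]
  is median and has a Borel coloring with values in $\{0, \ldots, 2^n - 1\}$.
\end{proposition}

\begin{proof}
  Fix a Borel injection of $T$ into $\Cantor$, and let $c_n(e) < 2^n$ code the
  first $n$ digits of the image of $e$. For distinct edges $e$ and $f$ of $T$
  within an $E$-class $C$, set
  \[
    Q_{e,f} = \{ y \in Y_C \mid e \in [y, \beta(f)] \text{ and } f \in
      [y, \beta(e)] \}.
  \]
  This is the intersection of a side of $e$ with a side of $f$, so it is
  median-closed. Its complement in $Y_C$ is also median-closed, since any two
  majorities among three points have a member in common.

  If $y, z \in Y_C$ and $Q_{e,f}$ contains exactly one of them, then, after
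  possibly exchanging $e$ and $f$,
  \begin{equation} \label{treeings:finite}
    e \in [y, z] \text{ and } f \in [y, \beta(e)] \cup [z, \beta(e)].
  \end{equation}
  For given $y$ and $z$, only finitely many pairs satisfy
  \eqref{treeings:finite}. Write $y \sim_n z$ if $y \mathrel{\tE} z$ and $y \in
  Q_{e,f} \iff z \in Q_{e,f}$ whenever $c_n(e) = c_n(f)$. It follows that the
  equivalence relations $\sim_n$ are Borel and increase to $\tE$. Each
  $\sim_n$-class is an intersection of sets $Q_{e,f}$ and their complements,
  so it is median-closed. If $c_n(e) = c_n(f)$, then it is contained in or
  disjoint from $Q_{e,f}$, so $e$ and $f$ do not cross on it.

  Now define
  \begin{align*}
    T_n & = \{ \{x, x'\} \in T \mid \tau(x) \sim_n \tau(x') \}, \\
    Y_n & = \{ y \in Y \mid \forall x \in y \ y \sim_n \tau(x) \}.
  \end{align*}
  These Borel sets increase to $T$ and $Y$. Suppose that $y \in Y_n$, $y
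  \mathrel{\tE} z$, and $[y, z] \subseteq T_n$. Every $x' \in z$ is joined to
  some $x \in y$ by a path in $T_n$, so $y \sim_n \tau(x) \sim_n \tau(x')$.
  Hence $z \in Y_n \iff y \sim_n z$. The $R_n$-class of $y$ is therefore the
  intersection of its $\sim_n$-class with the median-closed set $\{ z \in
  [y]_{\tE} \mid [y, z] \subseteq T_n \}$. Thus $R_n$ is median and $c_n$ is a
  coloring for it.
\end{proof}

\begin{theorem} \label{treeings:main}
  The relation $\tE$ is treeable.
\end{theorem}

\begin{proof}
  Fix $T_n$, $Y_n$, $R_n$, and colorings $c_n$ as in Proposition
  \ref{treeings:exhaustion}. As the relations $R_n$ increase to $\tE$, it is
  enough to construct an increasing sequence of treeings $G_n$ of $R_n$.
  Proposition \ref{cores:treeing} gives $G_0$.

  Given $G_n$, define $c(e) = c_{n+1}(e)$ for $e \in T_n$, and $c(e) = 2^{n+1}
  + c_{n+1}(e)$ for $e \in T \setminus T_n$. This is a coloring for $R_{n+1}$,
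  so Proposition \ref{cores:treeing} gives a treeing $H$ of $R_{n+1}$ in which
  every class of the relation
  \[
    R = \{ (y, z) \in R_{n+1} \mid [y, z] \subseteq T_n \}
  \]
  is connected. Each $R$-class meets $Y_n$ in either the empty set or a single
  $R_n$-class. As $R_n$ is treeable, Proposition \ref{cores:Hjorth} applies to
  $R \cap (Y_{n+1} \times Y_n)$. It shows that the union $B$ of the $R$-classes
  meeting $Y_n$ is Borel, and gives a Borel function $\rho \colon B \to Y_n$
  whose graph is contained in $R$. Then
  \[
    G_n \cup \{ \{y, \rho(y)\} \mid y \in B \setminus Y_n \}
  \]
  is a treeing of $R \res B$. Obtain $G_{n+1}$ from $H$ by substituting this
  graph for the edges of $H$ that lie within $R$-classes in $B$. Replacing
  pairwise disjoint subtrees of a tree with other trees on the same vertex
  sets produces a tree, so $G_{n+1}$ is a treeing of $R_{n+1}$ containing
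  $G_n$.
\end{proof}

\begin{remark} \label{treeings:countable}
  The function $\tau$ is a Borel reduction of $E$ to $\tE$. If $E$ is
  countable, then so is $\tE$. As treeability of countable Borel equivalence
  relations is closed downward under Borel reducibility \cite[Proposition
  3.3]{JKL}, we recover \cite[Theorem 7.1]{CTT}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{intro:stable}]
  Fix a Borel injection $\kappa \colon Y \to \Cantor$. Then $\iota(y) = (\min
  y, \kappa(y))$ is an injective Borel reduction of $\tE$ to $E \times
  I(\Cantor)$. Take the image under $\iota$ of a treeing of $\tE$, and join each
  pair $(x, a)$ outside of the Borel set $\iota(Y)$ to $\iota(\tau(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:essential}]
  Suppose that $F$ has finite index in $E$ and $\pi \colon X \to X'$ is a Borel
  reduction of $F$ to a treeable Borel equivalence relation $F'$.

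  The sets $C_k$ of points whose $E$-classes contain at most $k$ $F$-classes
  are co-analytic, $E$-invariant, and cover $X$. By Novikov's separation
  theorem (see \cite[Theorem 28.5]{Kechris}), they have Borel subsets that
  cover $X$. Alternating $E$-saturation with Lusin separation enlarges these to
  $E$-invariant Borel subsets of the sets $C_k$. As essential treeability is
  closed under countable disjoint unions, we can therefore assume that the
  index is bounded by some $k \in \N$.

  For $R \subseteq X' \times X'$, let $\langle R \rangle$ be the equivalence
  relation generated by $R \cup F'$. Call $R$ \emph{small} if no $\langle R
  \rangle$-class contains $k + 1$ pairwise $F'$-inequivalent points and $(\pi
  \times \pi)^{-1}(\langle R \rangle) \subseteq E$. This property is
  $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$, so the first reflection theorem
  (see \cite[Theorem 35.10]{Kechris}) implies that every small analytic set is
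  contained in a small Borel set. As $(\pi \times \pi)(E)$ is small, there are
  small Borel sets $B_0 \supseteq (\pi \times \pi)(E)$ and $B_{n+1} \supseteq
  \langle B_n \rangle$. Their union $E'$ is a Borel equivalence relation in
  which $F'$ has index at most $k$, and $\pi$ reduces $E$ to $E'$. Theorem
  \ref{intro:stable} now applies to $E'$.
\end{proof}

\section{Equivariant forcing} \label{forcing}

We use $\sqsubseteq$ for extension of sequences, $\cat$ for concatenation, and
$S$ for the shift that deletes the first entry of an $\N$-indexed sequence.
Fix an injective enumeration $(\sigma_k)_{k \in \N}$ of $\N^{<\N}$ with
$\sigma_0 = \emptyset$. The set \emph{coded} by $b \in \Baire$ is $\{ \sigma_k
\mid b(k) \text{ is odd} \}$. Given $a \in \Baire$, we write $a \prec b$ if
every finite initial segment of $a$ is in the set coded by $b$. This relation
is closed.

Let $J$ be the additive monoid $\N \setminus \{1\}$. For $I \in \{\N, J\}$, let
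$X_I$ be the closed set of sequences $x \in (\Baire)^I$ such that $(x_i(0))_{i
\in I}$ is strictly increasing and $x_i \prec x_{i+2}$ for all $i \in I$. The
following theorem provides a sequence along which a given Borel set detects no
change, and from which given Borel functions produce no new branches:

\begin{theorem} \label{forcing:main}
  Suppose that $C \subseteq X_\N$ is Borel and $\Phi$ is a countable set of
  Borel functions from $X_J$ to $\Baire$. Then there exists $w \in X_\N$ such
  that the following hold for all $i \in \N$:
  \begin{enumerate}
    \item $S^i w \in C \iff w \in C$.
    \item If $x = (S^i w) \res J$, $j \in J$, $\phi \in \Phi$, and $\phi(x)
      \prec x_j$, then $j - 2 \in J$ and $\phi(x) = x_{j-2}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Fix a countable ordinal $\alpha \ge 1$ such that the sets
  \[
    B_{\phi, j, \rho} = \{ x \in X_J \mid \rho \sqsubseteq \phi(x)
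      \text{ and } \phi(x) \prec x_j \}
  \]
  are $\mathbf{\Pi}^0_\alpha$ in $(\Baire)^J$ for all $\phi \in \Phi$, $j \in
  J$, and $\rho \in \N^{<\N}$. Set $\lambda = \omega \cdot (\alpha + 1)$. Let
  $M$ be a countable transitive model of a sufficiently large fragment of ZFC
  in which $\lambda$ is countable, and which contains the enumeration
  $(\sigma_k)_{k \in \N}$, a Borel code for $C$, and $\mathbf{\Pi}^0_\alpha$
  codes for the sets $B_{\phi, j, \rho}$. We will find $w$ in a two-step generic
  extension of $M$, using freely the absoluteness of Borel codes.

  We begin with the first step. Let $Z$ be the set of strictly increasing
  elements of $\Baire$. Working in $M$, fix a non-principal ultrafilter
  $\mathcal{U}$ on $\N$. Let $\Laver$ be the set of trees of strictly increasing
  finite sequences having a stem, at and above which every node has
  $\mathcal{U}$-many immediate successors, ordered by inclusion. Call $z \in Z$
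  \emph{generic} if it is $\Laver$-generic over $M$. The corresponding filter
  consists of the conditions of which $z$ is a branch. Deleting an initial
  segment $s$ identifies the conditions whose stems extend $s$ with those
  whose entries all exceed the entries of $s$. So if $s \cat z \in Z$, then $z$
  is generic if and only if $s \cat z$ is, and they generate the same model.

  Below, $\theta(z)$ denotes a formula with parameters in $M$, interpreted in
  $M[z]$. We say that it holds for \emph{almost every} $z$ if it holds for
  every generic branch of some condition with empty stem. By the forcing
  theorem, this is expressible in $M$. It is preserved by finite conjunctions,
  and for each $n \in \N$, almost every $z$ satisfies $z(0) > n$. We need the
  following standard facts.
  \begin{enumerate}
    \renewcommand{\theenumi}{\alph{enumi}}
    \item If, for $\mathcal{U}$-many $n$, almost every $y$ satisfies
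      $\theta((n) \cat y)$, then almost every $z$ satisfies $\theta(z)$. To see
      this, place the witnessing trees above the nodes $(n)$.
    \item If almost every $z$ satisfies $\theta(z)$, then almost every $z$
      satisfies $\forall i \in \N \ \theta(S^i z)$. To see this, keep the nodes
      all of whose final segments are in the witnessing tree. This imposes
      finitely many constraints at each node.
    \item If $z$ is generic and $\theta(z)$ holds, then there exists $s
      \sqsubseteq z$ such that almost every $y$ satisfies $\theta(s \cat y)$.
      Here $s$ is the stem of a condition in the generic filter forcing
      $\theta$.
    \item Suppose that $A \in M$ contains an initial segment of every generic
      $z$, and that $s \in A$ whenever $s \cat (n) \in A$ for
      $\mathcal{U}$-many $n$. Then $\emptyset \in A$. Otherwise, the increasing
      sequences with no initial segment in $A$ would form a condition.
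    \item Either almost every $z$ satisfies $\theta(z)$ or almost every $z$
      satisfies $\neg \theta(z)$. This follows from (a), (c), and (d), with $A$
      the set of $s$ for which this alternative holds of $\theta(s \cat y)$.
    \item If $L$ is countable in $M$ and almost every $z$ satisfies $\exists
      \ell \in L \ \theta(z, \ell)$, then there is a Borel function $r \colon Z
      \to L$, coded in $M$, such that almost every $z$ satisfies $\theta(z,
      r(z))$. Indeed, conditions with a common stem or a common branch are
      compatible. So a maximal antichain deciding the least witness, if any, is
      countable, and the sets of branches of its elements are closed and
      pairwise disjoint.
  \end{enumerate}

  We next describe the second step. A \emph{tagging} is a function $h$ from a
  finite subtree of $\N^{<\N}$ to $\lambda \cup \{\infty\}$ such that
  $h(\emptyset) = \infty$ and $h(\sigma) > h(\sigma')$ whenever $\sigma'$
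  properly extends $\sigma$. By convention, $\infty$ is greater than every
  ordinal and than itself. Let $L$ be the set of pairs $(u, h)$, where $u \in
  \N^{<\N}$ and $h$ is a tagging, such that
  \[
    \forall k < |u| \ (u(k) \text{ is odd} \iff \sigma_k \in
      \operatorname{dom}(h)).
  \]
  Write $(u', h') \le (u, h)$ if $u \sqsubseteq u'$ and $h \subseteq h'$, and
  order sequences of elements of $L$ coordinatewise. For $I \in \{\N, J\}$, call
  $(u_i, h_i)_{i \in I} \in L^I$ \emph{coherent} if $h_{i+2}(u_i) = \infty$ for
  all $i \in I$.

  All Borel functions from $Z$ to $L$ will be assumed to be coded in $M$. Given
  such a function $p$, set $p[z] = (p(S^i z))_{i \in \N}$. For generic $z$, let
  $\Q_z^I \in M[z]$ be the partial order of coherent sequences of the form
  $p[z] \res I$, and set $\Q_z = \Q_z^\N$. As the sequences $S^i z$ have
  distinct first entries, every coherent sequence differing from an element of
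  $\Q_z^I$ in finitely many coordinates is again in $\Q_z^I$.

  In any condition, we can lengthen $u_i$ by appending a sufficiently large
  number of the required parity and adding the resulting sequence to
  $\operatorname{dom}(h_{i+2})$ with tag $\infty$. A $\Q_z^I$-generic filter
  over $M[z]$ therefore determines a sequence $x \in (\Baire)^I$, where $x_i$ is
  the union of the sequences $u_i$ in the filter. We denote its name by
  $\dot{x}$. The set coded by $x_i$ is the union of the domains of the
  corresponding taggings $h_i$, so $x_i \prec x_{i+2}$ for all $i \in I$.

  The shift from $\Q_z$ to $\Q_{Sz}$ and the restriction from $\Q_z$ to $\Q_z^J$
  preserve order. In both cases, every extension of the image of a condition is
  the image of an extension of that condition, obtained by reinserting the
  deleted coordinate. Both maps therefore carry generic filters to generic
  filters, and they shift or restrict the associated sequence.

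  A \emph{template} is a Borel function $p \colon Z \to L$ such that $p[z]$ is
  coherent for all $z \in Z$. We order templates pointwise. Let $p_0$ be the
  template sending $z$ to $(u, h)$, where $u = (2z(0) + 1)$ and $h$ is
  constantly $\infty$ on $\{\emptyset\} \cup \{ (2n + 1) \mid n \le z(0) \}$.
  For generic $z$, let $D(z)$ be the dense open set of conditions in $\Q_z$
  that decide whether $\dot{x} \in C$.

  \begin{lemma} \label{forcing:decision}
    There is a template $q \le p_0$ such that $q[z] \in D(z)$ for almost every
    $z$.
  \end{lemma}

  \begin{proof}
    Suppose first that $p$ is a template, $r \colon Z \to L$ is Borel, and
    $r[z]$ is coherent and below $p[z]$ for almost every $z$. The set of $z \in
    Z$ with these two properties is Borel and closed under $S$. The function
    $r'$ agreeing with $r$ on this set and with $p$ elsewhere is therefore a
    template below $p$, and $r'[z] = r[z]$ for almost every $z$. We call it the
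    \emph{repair} of $r$ below $p$.

    Working in $M$, we construct templates $p_0 \ge p_1 \ge \cdots$. Suppose
    that $p_0, \ldots, p_n$ have been found and $s$ is a strictly increasing
    sequence with entries at most $n$. For generic $y$ such that $s \cat y \in
    Z$, let $D_s(y)$ be the set of $v \in \Q_y$ for which there exists $t \in
    L^{|s|}$ such that
    \[
      t \cat v \in D(s \cat y) \quad \text{and} \quad \forall i < |s| \
        t(i) \le p_{s(i)}(S^i(s \cat y)).
    \]
    This set is open in $\Q_y$ and does not depend on $n$. There are only
    finitely many such $s$. By treating them in turn, we obtain a template
    $p_{n+1} \le p_n$ such that, for each of them, one of the following holds:
    \begin{enumerate}
      \renewcommand{\theenumi}{\roman{enumi}}
      \item Almost every $y$ satisfies $p_{n+1}[y] \in D_s(y)$.
      \item There is no template $r \le p_{n+1}$ such that almost every $y$
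        satisfies $r[y] \in D_s(y)$.
    \end{enumerate}

    Define $q(z) = p_{z(0)}(z)$. This is a template, since $q(S^2 z) \le
    p_{z(0)}(S^2 z)$ for all $z \in Z$. Moreover, $q[y] \le p_n[y]$ whenever
    $y(0) \ge n$. Call $s$ \emph{good} if $q[y] \in D_s(y)$ for almost every
    $y$. As $D_\emptyset(y) = D(y)$, we must show that $\emptyset$ is good. We
    will use the following criterion:
    \begin{itemize}
      \item[$(*)$] If there is a Borel function $r \colon Z \to L$ such that
        $r[y] \le q[y]$ and $r[y] \in D_s(y)$ for almost every $y$, then $s$ is
        good.
    \end{itemize}
    To see this, fix $n$ bounding the entries of $s$. The repair of $r$ below
    $p_{n+1}$ rules out (ii), so (i) holds, and the openness of $D_s(y)$
    implies that $s$ is good. It remains to check the two hypotheses of (d).

    Suppose that $z$ is generic. As $D(z)$ is dense, there is a Borel function
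    $r$ such that $r[z] \le q[z]$ and $r[z] \in D(z)$. By (c), there exists $s
    \sqsubseteq z$ such that $r[s \cat y] \le q[s \cat y]$ and $r[s \cat y] \in
    D(s \cat y)$ for almost every $y$. For such $y$, the first $|s|$ entries of
    $r[s \cat y]$ witness that $r[y] \in D_s(y)$, so $s$ is good by $(*)$.

    Suppose now that $s \cat (n)$ is good for $\mathcal{U}$-many $n$. For each
    such $n$ and almost every $y$, there exists $\ell \le p_n((n) \cat y) =
    q((n) \cat y)$ such that $(\ell) \cat q[y] \in D_s((n) \cat y)$. By (a) and
    (f), there is a Borel function $r$ such that
    \begin{equation} \label{forcing:first}
      r(z) \le q(z) \quad \text{and} \quad (r(z)) \cat q[Sz] \in D_s(z)
    \end{equation}
    for almost every $z$. By (b), almost every $z$ has the property that
    \eqref{forcing:first} holds of all of its shifts. Fix such a $z$. Then $r[z]
    \le q[z]$. For each $i \in \N$, the first component of $r(S^i z)$ has tag
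    $\infty$ in $q(S^{i+2} z)$, and hence in $r(S^{i+2} z)$, so $r[z]$ is
    coherent. As $r[z] \le (r(z)) \cat q[Sz]$, it follows that $r[z] \in
    D_s(z)$. Thus $s$ is good by $(*)$.
  \end{proof}

  By Lemma \ref{forcing:decision} and (e), the conditions $q[z]$ decide whether
  $\dot{x} \in C$ in the same way for almost every $z$. By (b), we can fix a
  generic $z$ for which all of the conditions $q[S^i z] \in \Q_{S^i z}$ decide
  it in this way. Let $w$ be the sequence determined by a $\Q_z$-generic filter
  over $M[z]$ containing $q[z]$. Then $w_i(0) = 2z(i) + 1$ for all $i \in \N$,
  so $w \in X_\N$. Each $S^i w$ is determined by a $\Q_{S^i z}$-generic filter
  over $M[z]$ containing $q[S^i z]$, so condition (1) holds.

  Condition (2) will follow from Steel's retagging argument \cite{Steel}.
  Suppose that it fails for $i$, $j$, and $\phi$. Set $x = (S^i w) \res J$ and
  $\Q = \Q_{S^i z}^J$, so that $x$ is determined by a $\Q$-generic filter. Fix a
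  non-empty finite sequence $\rho \sqsubseteq \phi(x)$ which, if $j - 2 \in J$,
  is not an initial segment of $x_{j-2}$. Let $O$ be the open set of conditions
  in $\Q$ such that $\rho \in \operatorname{dom}(h_j)$ and, if $j - 2 \in J$,
  the sequences $u_{j-2}$ and $\rho$ are incomparable. Then some $v_0 \in O$
  forces that $\dot{x} \in B_{\phi, j, \rho}$.

  For $v, v' \in O$ and $\gamma \le \alpha$, write $v \equiv_\gamma v'$ if they
  differ only in the values of $h_j$ at extensions of $\rho$ (including $\rho$
  itself), and only where both values are at least $\omega \cdot \gamma$.
  Changing these values does not affect coherence.

  \begin{lemma} \label{forcing:retagging}
    Suppose that $\delta < \gamma \le \alpha$, $v \equiv_\gamma v'$, and $t \le
    v$. Then there exists $t' \le v'$ such that $t \equiv_\delta t'$.
  \end{lemma}

  \begin{proof}
    Let $h$ be the $j$th tagging of $t$. Call its nodes \emph{old} if they are
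    in the domain of the $j$th tagging of $v$, and \emph{new} otherwise. Fix $N
    \in \N$ exceeding the lengths of all of these nodes. Fix also an ordinal
    $\eta$, with $\omega \cdot \delta \le \eta < \omega \cdot \gamma$,
    exceeding all values of $h$ below $\omega \cdot \gamma$. Obtain $h'$ from
    $h$ by giving the old nodes their tags in $v'$, and giving the tag $\eta +
    (N - |\sigma|)$ to each new node $\sigma \sqsupseteq \rho$ with $h(\sigma)
    \ge \omega \cdot \gamma$.

    To see that $h'$ is a tagging, we need only compare each new node $\sigma
    \sqsupseteq \rho$ with its parent. If $h(\sigma) < \omega \cdot \gamma$,
    then $h'(\sigma) = h(\sigma) < \eta$, and the tag of the parent is either
    unchanged or at least $\eta$. Otherwise, either the parent is new and has
    tag $h'(\sigma) + 1$, or it is old and has tag at least $\omega \cdot \gamma
    > h'(\sigma)$. Replacing $h$ with $h'$ in $t$ therefore gives the required
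    condition.
  \end{proof}

  \begin{lemma} \label{forcing:transfer}
    Suppose that $1 \le \gamma \le \alpha$, the set $B \subseteq (\Baire)^J$
    has a $\mathbf{\Pi}^0_\gamma$ code in $M$, and $v \equiv_\gamma v'$. Then
    $v$ forces that $\dot{x} \in B$ if and only if $v'$ does.
  \end{lemma}

  \begin{proof}
    We use induction on $\gamma$. Suppose that $v$ does not force that $\dot{x}
    \in B$. If $\gamma = 1$, then there exists $t \le v$ such that no element of
    $B$ extends the sequences $u_m$ of $t$ coordinatewise. Lemma
    \ref{forcing:retagging} gives $t' \le v'$ with the same sequences. If
    $\gamma > 1$, then some $t \le v$ forces $\dot{x}$ into a set that is
    disjoint from $B$ and has a $\mathbf{\Pi}^0_\delta$ code in $M$, where $1
    \le \delta < \gamma$. By Lemma \ref{forcing:retagging} and the induction
    hypothesis, so does some $t' \le v'$. In either case, $v'$ does not force
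    that $\dot{x} \in B$. The converse is symmetric.
  \end{proof}

  As $\lambda$ is a limit ordinal above $\omega \cdot \alpha$, we can replace
  the tags $\infty$ at extensions of $\rho$ in the $j$th tagging of $v_0$ with
  sufficiently large ordinals, decreasing with length. This gives a condition
  $v_1 \equiv_\alpha v_0$ in which $\rho$ has an ordinal tag. By Lemma
  \ref{forcing:transfer}, any generic filter containing $v_1$ determines a
  sequence $x' \in B_{\phi, j, \rho}$. But then the tags of the initial segments
  of $\phi(x')$ extending $\rho$ form an infinite decreasing sequence of
  ordinals, a contradiction.
\end{proof}

\section{The counterexample} \label{example}

We first record two standard facts.

\begin{proposition} \label{example:treeable}
  Every hyperselective Borel equivalence relation is treeable.
\end{proposition}

\begin{proof}
  Fix Borel selectors $s_n$ for equivalence relations $E_n$ increasing to the
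  given one, where $E_0$ is equality. Set $t_0 = s_0$ and $t_{n+1} = t_n \circ
  s_{n+1}$. Then $t_n$ is a selector for $E_n$, and the sets $B_n$ of fixed
  points of $t_n$ decrease. Join each $x \in B_n \setminus B_{n+1}$ to
  $t_{n+1}(x)$. By induction, the edges added before stage $n$ form a treeing
  of $E_n$.
\end{proof}

The \emph{tail equivalence relation} of a function $g \colon X \to X$ relates
$x$ and $y$ when $g^m(x) = g^n(y)$ for some $m, n \in \N$.

\begin{proposition} \label{example:tail}
  Suppose that $X$ is a standard Borel space, $g \colon X \to X$ and $\ell
  \colon X \to \N$ are Borel, and $\ell(g(x)) > \ell(x)$ for all $x \in X$. Then
  the tail equivalence relation of $g$ is hyperselective.
\end{proposition}

\begin{proof}
  Let $s_n(x)$ be the first of $x, g(x), g^2(x), \ldots$ at which $\ell$ is at
  least $n$. Then $s_n$ is idempotent, so it is a selector for the relation
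  $s_n(x) = s_n(y)$. These relations increase, since $s_{n+1} \circ s_n =
  s_{n+1}$, and their union is the tail equivalence relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:example}]
  Define $E$ on $X_J$ by
  \[
    x \mathrel{E} x' \iff \exists l \in \Z \ \exists n \in \N \ \forall j \ge n
      \ x'_j = x_{j+l}.
  \]
  The integer $l$ is unique, as $(x_j(0))_{j \in J}$ is strictly increasing. We
  call it the \emph{offset} of $x'$ from $x$. For each $m \in J$, define $g_m
  \colon X_J \to X_J$ by $g_m(x) = (x_{j+m})_{j \in J}$.

  To see (1), suppose that $k \ge 2$. The tail equivalence relation of $g_k$
  consists of the pairs in $E$ whose offset is divisible by $k$. (Within $E$,
  it is the pullback of $\mathbb{F}_k$ through the map sending $x$ to the
  characteristic function of $\{ x_j(0) \mid j \in J \}$.) It has index $k$,
  since the offsets of $g_2(x), \ldots, g_{k+1}(x)$ from $x$ represent all
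  residues. It is hyperselective by Proposition \ref{example:tail}, applied
  with $\ell(x) = x_0(0)$.

  To see (2), replace $\Cantor$ with the Borel isomorphic space $\Baire$, and
  regard the elements of $X_J \times \Baire$ as $\N$-indexed sequences by
  inserting the second coordinate at index $1$. Then $X_\N \subseteq X_J \times
  \Baire$. Define $g \colon X_J \times \Baire \to X_\N$ by $g(w) = Sw$ for $w
  \in X_\N$ and $g(w) = S^2 w$ otherwise. The tail equivalence relation of $g$
  is $E \times I(\Baire)$, so Proposition \ref{example:tail} applies again.

  To see (3), suppose that $G$ is a treeing of $E$. The function sending a pair
  in $E$ to the $G$-path between its points has a Borel graph, and is therefore
  Borel. For $j, m \in J$ and $n \in \N$, let $\phi_{j,m,n}(x)$ be the $j$th
  coordinate of the $n$th vertex of the $G$-path from $x$ to $g_m(x)$, or $x_0$
  if there is no such vertex. Let $\Phi$ be the set of these functions. For $w
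  \in X_\N$, let $d(w)$ be the least $m \ge 2$ for which $w \res J$ and $(S^m w)
  \res J$ are $G$-neighbors, or $0$ if there is none. Apply Theorem
  \ref{forcing:main} to $\Phi$ and
  \[
    C = \{ w \in X_\N \mid d(w) \le d(Sw) \}
  \]
  to obtain $w \in X_\N$. The sequence $(d(S^i w))_{i \in \N}$ is either
  non-decreasing or strictly decreasing, so it is non-decreasing.

  Set $y^i = (S^i w) \res J$ for all $i \in \N$. These points are distinct, and
  $g_m(y^i) = y^{i+m}$ for all $m \in J$. Let $H$ be the acyclic graph on $\N$
  joining $i$ and $i'$ when $y^i$ and $y^{i'}$ are $G$-neighbors.

  \begin{lemma} \label{example:connected}
    Suppose that $i \in \N$. Then $i + J$ is $H$-connected.
  \end{lemma}

  \begin{proof}
    Set $x = y^i$. It is enough to show that if $m \in J$ and $x'$ is on the
    $G$-path from $x$ to $g_m(x)$, then the offset $l$ of $x'$ from $x$ is in
    $J$ and $x' = g_l(x)$. The assertion
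    \[
      j + l \in J \quad \text{and} \quad x'_j = x_{j+l}
    \]
    holds for all sufficiently large $j$. Suppose that $j \in J$ and that it
    holds at $j + 2$. Then $x'_j \prec x'_{j+2} = x_{j+l+2}$, and $x'_j =
    \phi(x)$ for some $\phi \in \Phi$. By condition (2) of Theorem
    \ref{forcing:main}, it holds at $j$. It therefore holds for all $j \in J$,
    including $j = 0$.
  \end{proof}

  The sets $i + J$ and $i + 1 + J$ intersect and have union $\{i, i + 1,
  \ldots\}$, so every final segment of $\N$ is $H$-connected. As $H$ is acyclic,
  each $i \in \N$ has at most one neighbor above it. By Lemma
  \ref{example:connected}, it has such a neighbor $f(i)$, and $f(i) \ge i + 2$.
  Thus $f(i) = i + d(S^i w)$, so $f$ is strictly increasing. Every vertex of $H$
  therefore has degree at most two. Since neither $0$ nor $1$ is in the range of
  $f$, both have degree one. A connected graph with these properties is a finite
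  path, which contradicts the fact that $H$ is a connected graph on $\N$.
\end{proof}

\begin{thebibliography}{CCCM11}

\bibitem[BILV26]{BILV}
B. Bursics, A. Imolay-Kocsis, C. Lyons, and Z. Vidny\'anszky,
\emph{Non-hypersmoothness of commuting functions and Borel cohomology},
preprint, 2026, arXiv:2612.04544.

\bibitem[CCCM11]{CCCM}
A.E. Caicedo, J.D. Clemens, C.T. Conley, and B.D. Miller,
\emph{Definability of small puncture sets}, Fund. Math. \textbf{215} (2011),
39--51.

\bibitem[CPTT25]{CPTT}
R. Chen, A. Poulin, R. Tao, and A. Tserunyan, \emph{Tree-like graphings,
wallings, and median graphings of equivalence relations}, Forum Math. Sigma
\textbf{13} (2025), arXiv:2308.13010.

\bibitem[CTT26]{CTT}
R. Chen, A. Tserunyan, and R. Tucker-Drob, \emph{Finite index extensions of
treeable equivalence relations are treeable}, preprint, 2026,
arXiv:2610.08986.

\bibitem[dRM21]{dRM}
N. de Rancourt and B.D. Miller, \emph{The Feldman--Moore, Glimm--Effros, and
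Lusin--Novikov theorems over quotients}, preprint, 2021.

\bibitem[Hjo08]{Hjorth}
G. Hjorth, \emph{Selection theorems and treeability}, Proc. Amer. Math. Soc.
\textbf{136} (2008), 3647--3653.

\bibitem[JKL02]{JKL}
S. Jackson, A.S. Kechris, and A. Louveau, \emph{Countable Borel equivalence
relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[JS89]{JudahShelah}
H. Judah and S. Shelah, \emph{$\Delta^1_2$-sets of reals}, Ann. Pure Appl.
Logic \textbf{42} (1989), 207--223.

\bibitem[Kec95]{Kechris}
A.S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol. 156, Springer-Verlag, New York, 1995.

\bibitem[KST99]{KST}
A.S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers},
Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Lou76]{Louveau}
A. Louveau, \emph{Une m\'ethode topologique pour l'\'etude de la
propri\'et\'e de Ramsey}, Israel J. Math. \textbf{23} (1976), 97--116.

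\bibitem[Sch26]{Schneider}
S. Schneider, \emph{Borel combinatorics of $\mathbb{N}^\ell$-shift actions
and hypersmooth equivalence relations}, preprint, 2026, arXiv:2611.20267.

\bibitem[Ste78]{Steel}
J.R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic \textbf{15}
(1978), 55--74.

\end{thebibliography}

\end{document}
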